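\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\proofend}{\hfill $\Box$}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
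\newcommand{\bz}{\mathbf{z}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bfm}{\mathbf{m}}

\title{Perfect cloaking using hyperbolic metamaterials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that hyperbolic metamaterials can make an arbitrary object exactly invisible. The cloak consists of finitely many homogeneous pieces with finite, invertible parameters. It does not depend on the object, and it fits in any neighborhood of any compact set with connected complement. It works for the conductivity and Helmholtz equations in two and three dimensions and for the full Maxwell system. If the cloak has loss $\delta$, the field in it stays bounded and the scattered field is $O(\delta)$, uniformly over all passive objects. For the Helmholtz equation we show that this order is optimal, and that no piecewise Lipschitz cloak made of positive and negative index materials attains it.
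\end{abstract}

\section{Introduction}

A cloak is a layer of material that makes whatever it encloses undetectable from outside. The classical exact cloaks, due to Greenleaf, Lassas, and Uhlmann \cite{GLU} and to Pendry, Schurig, and Smith \cite{PSS} (see also \cite{Leonhardt, GKLU}), are obtained by blowing up a point. Their parameters vanish or become infinite on the inner boundary. The regularized versions \cite{KOVW, BLZ} are nonsingular but only approximate, and their contrast tends to infinity as their visibility tends to zero. There are real obstructions to doing better with standard media. In the plane, boundary measurements determine a bounded uniformly elliptic conductivity up to a change of variables \cite{APL}. In three dimensions uniqueness can fail for conductivities that are merely measurable \cite{OpenAI}. In a piecewise Lipschitz elliptic medium, however, unique continuation prevents a wave from being present outside the cloak and absent inside.

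Negative index materials (NIMs) offer another route. Cloaking by complementary media \cite{Lai, Ng-Cloaking} uses a device tailored to the object. Cloaking by anomalous localized resonance was discovered by Milton and Nicorovici \cite{MN}. Nguyen \cite{Ng-Object} used it to construct nonsingular devices that are independent of the object. He proved that if the NIM has loss $\delta$, then an object in a sufficiently small region next to it scatters a field of order $\delta^\gamma$, for any prescribed $\gamma<1/2$. Invisibility is then obtained in the limit $\delta\to0$, and the fields may blow up in this limit.

This paper is about hyperbolic metamaterials (HMMs), whose material tensor is real, symmetric, and invertible, with eigenvalues of both signs; see \cite{Poddubny} for a survey. The governing equation is elliptic outside an HMM and hyperbolic inside, and in general it is very unstable as the loss vanishes. Bonnetier and Nguyen \cite{BN} found hyperbolic shells for which it is stable, and proved that these shells are superlenses. Our goal is to show that HMMs also give perfect cloaks. To our knowledge, these are the first exact cloaks for arbitrary objects that are made of finitely many homogeneous nonsingular pieces.

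\medskip
We first describe the scalar setting. Let $d=2,3$ and $k\ge0$, let $K\subset\subset\Omega$ be bounded open subsets of $\mR^d$, and set $D=\Omega\setminus\bar K$. The cloak is a real pair $(A^c,\Sigma^c)$ defined in $D$. An \emph{object} is any bounded measurable pair $(a,\sigma)$ in $K$, with $a$ matrix-valued, such that\footnote{For a matrix $M$, we write $\Re M=(M+M^*)/2$ and $\Im M=(M-M^*)/(2i)$.}
\begin{equation}\label{object}
\Re a\ge\lambda I \mbox{ for some } \lambda>0,\qquad \Im a\le0,\qquad \Im\sigma\ge0 .
\end{equation}
If the cloak has loss $\delta\ge0$, the whole medium is
\begin{equation}\label{medium}
A_\delta,\Sigma_\delta=\left\{\begin{array}{cl}
I,\ 1 & \mbox{ in } \mR^d\setminus\Omega,\\[4pt]
A^c-i\delta I,\ \Sigma^c+i\delta & \mbox{ in } D,\\[4pt]
a,\ \sigma & \mbox{ in } K.
\end{array}\right.
\end{equation}
An \emph{incident field} is a function $\hat u\in H^1_{loc}(\mR^d)$ such that $f:=\Delta\hat u+k^2\hat u$ vanishes near $\bar\Omega$, for example a plane wave or the field of an exterior source. The total field $u_\delta\in H^1_{loc}(\mR^d)$ solves
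\begin{equation}\label{problem}
\dive(A_\delta\nabla u_\delta)+k^2\Sigma_\delta u_\delta=f \mbox{ in } \mR^d,\qquad u_\delta-\hat u \mbox{ is outgoing}.
\end{equation}
Outgoing refers to the Sommerfeld condition if $k>0$, and means tending to $0$ at infinity if $k=0$.

\medskip
The mechanism can be seen on the one dimensional wave equation. Let $\gamma$ be a piecewise affine function on an interval, positive inside, zero at the end points, and with $|\gamma'|<1$. Consider
\begin{equation}\label{toy}
\left\{\begin{array}{c}
\partial^2_{tt}u-\partial^2_{xx}u=0 \mbox{ for } 0<t<\gamma(x),\\[4pt]
-\partial^2_{tt}u+\partial^2_{xx}u=0 \mbox{ for } -\gamma(x)<t<0,\\[4pt]
u(0_+,\cdot)=u(0_-,\cdot),\quad \partial_tu(0_+,\cdot)=-\partial_tu(0_-,\cdot).
\end{array}\right.
\end{equation}
One can solve the first equation from Cauchy data on the broken line $t=\gamma(x)$ and extend the solution evenly in $t$. The polygon $\{|t|<\gamma(x)\}$ thus carries these data unchanged to its lower boundary. For a flat layer, this is the complementary property used in \cite{BN}; compensating bilayers of indefinite media appear earlier in the work of Smith and Schurig \cite{SS}. Our observation is that the data on the different sides of the polygon can be chosen freely. We may put the incident wave on one side, zero on another, and an interpolation between the two on a third. Two such polygons, joined along their third sides, carry the wave around a cavity on whose boundary all Cauchy data vanish.

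This leads to the following device. Write $x=(x',x_d)$ and $|x|_1=\sum_i|x_i|$. Given $0<r_1<r_2<1$, set
\[
\Omega=\{|x|_1<1\},\qquad K=\{|x|_1<r_1\},\qquad Q=\big\{|x_d|<r_2(1-|x'|_1)\big\}.
\]
The outer layer $\Omega\setminus Q$ is filled with the standard medium
\begin{equation}\label{layer}
(A^c,\Sigma^c)=\frac{1}{1-r_2}\Big((DF^TDF)^{-1},\,1\Big),\quad
F(x)=\Big(x',\ \frac{x_d-\sgn(x_d)\,r_2(1-|x'|_1)}{1-r_2}\Big).
\end{equation}
The map $F$ flattens $\partial Q$ onto a slit, as in the unidirectional cloak of \cite{LS}. To close the slit again, fix $s$ with $1<(d-1)s<1/r_2$, and let $e(x)$ be the unit vector in the direction $(s\sgn x_1,\dots,s\sgn x_{d-1},-\sgn x_d)$. The shell $Q\setminus K$ is filled with the HMM
\begin{equation}\label{shell}
(A^c,\Sigma^c)=\sgn(x_d)\Big(e\otimes e-c^2(I-e\otimes e),\,1\Big),
\end{equation}
where $c>0$ is a sufficiently small constant, fixed by the geometry.\footnote{The condition on $c$ is \eqref{spacelike} below. For $d=2$, $r_2=1/2$, and $s=3/2$, it reads $c<1/8$.} This cloak has $8$ homogeneous pieces in two dimensions and $16$ in three. Our main result in the scalar case covers it, as well as cloaks of arbitrary shape and thickness.

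\begin{theorem}\label{thm-main}
Let $d=2,3$, let $K_0\subset\mR^d$ be compact with connected complement, and let $\cO$ be an open neighborhood of $K_0$. There exist open sets $K_0\subset K\subset\subset\Omega\subset\subset\cO$ and a pair $(A^c,\Sigma^c)$ with the following properties. The set $\bar D$ is a finite union of simplices. On each of them $A^c$ is a constant real symmetric matrix, positive definite or hyperbolic, and $\Sigma^c$ is a nonzero real constant. For every $k\ge0$, every object, and every incident field:

i) If $\delta=0$, then \eqref{problem} has a solution that vanishes in $K$, and every solution equals $\hat u$ in $\mR^d\setminus\bar\Omega$.

ii) If $0<\delta<1$, then \eqref{problem} has a solution. Every solution satisfies
\begin{equation}\label{main-bound}
\|\nabla u_\delta\|_{L^2(D)}+k\|u_\delta\|_{L^2(D)}\le C\|\hat u\|_{C^2(\bar\Omega)}
\end{equation}
and, for every compact set $Z\subset\mR^d\setminus\bar\Omega$,
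\begin{equation}\label{main-rate}
\sup_Z|u_\delta-\hat u|\le C_Z\,\delta\,\|\hat u\|_{C^2(\bar\Omega)}.
\end{equation}
The constants $C$ and $C_Z$ are independent of $\delta$, of $\hat u$, and of the object.

The cloak \eqref{layer}--\eqref{shell} has properties i) and ii).
\end{theorem}

The same tensor $A^c$, used as permittivity and as permeability, is a perfect cloak for the Maxwell system, with the same estimates (Theorem~\ref{thm-Maxwell}). The cloak also hides sources placed in $K$, and \eqref{main-rate} survives arbitrary errors of size $\delta$ in the real parts of its parameters (Proposition~\ref{pro-scalar}). For $k>0$, the order $\delta$ in \eqref{main-rate} cannot be improved, and piecewise Lipschitz cloaks with definite tensors satisfy neither i) nor \eqref{main-rate} (Theorem~\ref{thm-optimal}). Thus a perfect cloak made of finitely many homogeneous nonsingular pieces must contain a hyperbolic one.

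Two further ideas come from earlier work. Comparing $u_\delta$ with a lossless solution built by reflection is the strategy of \cite{Ng-Reflect, BN}. In the physics literature, fields are guided from one surface to another by infinitely anisotropic ``null'' media, see \cite{SunHe, ZLPZ}. Our hyperbolic pieces perform that task exactly with finite parameters.

\medskip
Section~\ref{sect-cell} establishes the analogue of the observation on \eqref{toy} for both models. In Section~\ref{sect-cloak} we assemble such polytopes into cloaks and prove the estimates. Section~\ref{sect-optimal} concerns optimality. Cloaks of arbitrary shape are constructed in Section~\ref{sect-construct}, which completes the proof of Theorem~\ref{thm-main}.

\section{Complementary cells}\label{sect-cell}

In this section we fix a common language for the two models, solve a Cauchy problem, and deduce the property of HMMs on which the paper rests.

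\subsection{Fields and changes of variables}

A \emph{scalar field} in an open set $U$ is a pair $\bu=(u,p)$ in $\cH(U):=H^1(U)\times H(\dive,U)$. It is a \emph{solution for the medium} $(A,\Sigma)$ if
\begin{equation}\label{sys-scalar}
p=A\nabla u,\qquad \dive p+k^2\Sigma u=0 .
\end{equation}
For $d=3$ and $k>0$, an \emph{electromagnetic field} is a pair $\bu=(E,H)$ in $\cH(U):=H(\curl,U)^2$. It is a solution for the medium $(A,\Sigma)$ if
\begin{equation}\label{sys-Maxwell}
\curl E=ikAH,\qquad \curl H=-ikAE ;
\end{equation}
here $\Sigma$ plays no role. The word \emph{field} refers to either case. The transmission conditions are contained in the requirement $\bu\in\cH(U)$, so that the equations only have to be checked almost everywhere. We denote by $\cH_0(U)$ the closure in $\cH(U)$ of the fields with compact support. Its elements can be extended by zero.

A piecewise affine map is always continuous and affine on each of finitely many simplices. We view $u$, $p$, $E$, $H$ as differential forms of degree $0$, $d-1$, $1$, $1$. Their pull-backs by such a map $\Phi$ are
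\[
\Phi^*u=u\circ\Phi,\qquad \Phi^*p=\operatorname{adj}(D\Phi)\,p\circ\Phi,\qquad \Phi^*E=D\Phi^T\,E\circ\Phi ,
\]
and likewise for $H$. If $\Phi$ is a homeomorphism, $\Phi^*$ is an isomorphism between the corresponding spaces $\cH$, and also between the spaces $\cH_0$. Wherever $D\Phi$ is invertible, $\Phi^*$ maps solutions for $(A,\Sigma)$ to solutions for
\begin{equation}\label{pullback}
\Phi^*(A,\Sigma):=\det D\Phi\ \big(D\Phi^{-1}(A\circ\Phi)D\Phi^{-T},\ \Sigma\circ\Phi\big).
\end{equation}
The determinant is taken with its sign.

We call a field \emph{regular} if it is $C^1$ on each closed simplex of a triangulation, and if the traces (pull-backs) from two simplices agree on any face they share. Its norm $\|\cdot\|_{reg}$ is the largest of the $C^1$ norms on the simplices. Regular fields belong to $\cH$. They remain regular after multiplication by a piecewise affine function, and after pull-back by a piecewise affine map, whether or not this map is invertible.

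\subsection{Two lemmas on the Cauchy problem}

Our Cauchy surfaces have corners. For the scalar wave equation, Lipschitz Cauchy surfaces were treated by H\"ormander \cite{Hormander90}. We give a direct argument that also covers the Maxwell system.

\begin{lemma}\label{lem-abstract}
Let $X$ be a complex Hilbert space and let $\omega$ be a bounded, skew-Hermitian, nondegenerate sesquilinear form on $X$. For every $v_0\in X$ there exists $v\in C(\mR;X)$ such that $v(0)=v_0$, $\|v(\tau)\|=\|v_0\|$ for all $\tau$, and
\begin{equation}\label{evolution}
\frac{d}{d\tau}\,\omega(v(\tau),z)=-\langle v(\tau),z\rangle\quad\mbox{ for all } z\in X .
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Write $\omega(v,z)=\langle iTv,z\rangle$. The operator $T$ is bounded, self-adjoint, and injective, so $T^{-1}$ is self-adjoint on the range of $T$. Set $v(\tau)=e^{i\tau T^{-1}}v_0$. Then $Tv(\tau)=e^{i\tau T^{-1}}Tv_0$ is differentiable with derivative $iv(\tau)$, which gives \eqref{evolution}. \proofend

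\medskip
For $v=(v_1,v_2)$, we write $\rot v=\partial_1v_2-\partial_2v_1$ and $Jv=(-v_2,v_1)$.

\begin{lemma}\label{lem-Cauchy}
Let $Y\subset\mR^{d-1}$ be bounded and open, and let $c,L>0$. Let $b\in L^\infty(Y;\mR^{d-1})$ and $m\in L^\infty(Y;\mR)$ with $\operatorname{ess\,inf}m>0$. For $(y,\tau)\in Y\times(0,L)$ set
\[
M(y,\tau)=\begin{pmatrix}-c^2I & b(y)\\ b(y)^T & m(y)\end{pmatrix}.
\]
Prescribe a trace on $\{\tau=0\}$, in $H^1(Y)\times L^2(Y)$ in the scalar case and in $H(\rot,Y)^2$ in the electromagnetic case. Then there exists a solution $\bv\in\cH(Y\times(0,L))$ for the medium $(M,1)$ with this trace. Its norm is at most a constant times the norm of the trace.
\end{lemma}

\noindent{\bf Proof.} We begin with the scalar case for $k>0$. On $X=H^1(Y)\times L^2(Y)$, set $\cN(v,\pi)=(\pi-b\cdot\nabla_y v)/m$ and
\begin{align*}
\langle(v,\pi),(z,q)\rangle&=\int_Y m\,\cN(v,\pi)\overline{\cN(z,q)}+c^2\nabla_y v\cdot\nabla_y\bar z+k^2v\bar z,\\
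\omega\big((v,\pi),(z,q)\big)&=\int_Y\pi\bar z-v\bar q .
\end{align*}
This inner product is equivalent to the usual one, and Lemma~\ref{lem-abstract} applies. Let $(v,\pi)(\tau)$ be the resulting path. Testing \eqref{evolution} with $(0,q)$, and then with $(z,0)$ for $z\in C_c^\infty(Y)$, we obtain
\[
\partial_\tau v=\cN(v,\pi),\qquad \partial_\tau\pi+\dive_y(b\,\partial_\tau v-c^2\nabla_yv)+k^2v=0 .
\]
Hence $M\nabla v=(b\,\partial_\tau v-c^2\nabla_yv,\pi)$, and $\bv=(v,M\nabla v)$ solves \eqref{sys-scalar}. Since $v$ and $\pi$ are continuous in $\tau$ with values in $L^2(Y)$, the trace of $\bv$ is $(v,\pi)(0)$. The conservation of the norm bounds $\nabla_yv$ and $\partial_\tau v$, hence also $v$, uniformly for $k$ in a bounded set. The case $k=0$ follows by taking a weak limit as $k\to0$.

In the electromagnetic case, \eqref{sys-Maxwell} is equivalent to the two equations
\[
\curl V=\kappa MV,\qquad V=E\pm iH,\quad \kappa=\pm k .
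\]
Writing $V=(v,V_3)$, each of them reads
\begin{equation}\label{Beltrami}
J(\partial_\tau v-\nabla_yV_3)=\kappa(bV_3-c^2v),\qquad V_3=\cN v:=\frac{\kappa^{-1}\rot v-b\cdot v}{m}.
\end{equation}
We apply Lemma~\ref{lem-abstract} in $X=H(\rot,Y)$ with
\[
\langle v,z\rangle=\int_Y c^2v\cdot\bar z+m\,\cN v\,\overline{\cN z},\qquad \omega(v,z)=\frac1\kappa\int_YJv\cdot\bar z ,
\]
and we define $V_3=\cN v$. For $z\in C_c^\infty(Y)^2$, \eqref{evolution} becomes
\[
\frac{d}{d\tau}\int_YJv\cdot\bar z=-\int_YV_3\rot\bar z+\kappa\int_Y(bV_3-c^2v)\cdot\bar z ,
\]
which is the first equation of \eqref{Beltrami}. The conservation of the norm bounds $V$ in $L^2$, and therefore also $\curl V=\kappa MV$. The tangential trace of $V$ is $v(0)$. \proofend

\subsection{Transport of Cauchy data across a cell}

Let $R(x',x_d)=(x',-x_d)$. Let $W\subset\{x_d>0\}$ be a bounded open convex polytope having a facet, called its base, in $\{x_d=0\}$. Let $e$ be a unit vector, let $c>0$, and set $A^H=e\otimes e-c^2(I-e\otimes e)$. We assume that the outward normals $\nu$ of $W$ satisfy
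\begin{equation}\label{spacelike}
e\cdot\nu>0 \mbox{ on the base},\qquad e\cdot\nu<0 \ \mbox{ and }\ A^H\nu\cdot\nu>0 \mbox{ on the other facets}.
\end{equation}
If the conditions on $e\cdot\nu$ hold, the last one holds for all small $c$. The \emph{cell} $\cW$ is the union of $W$, of $RW$, and of the open base. It carries the medium
\begin{equation}\label{cell-medium}
(A^H,1) \mbox{ in } W,\qquad R^*(A^H,1)=(-RA^HR,-1) \mbox{ in } RW .
\end{equation}

\begin{proposition}\label{pro-cell}
Let $\bU$ be a regular field in $\overline\cW$ with $R^*\bU=\bU$. There exists $\bz\in\cH_0(\cW)$ such that $\bU+\bz$ is a solution in $\cW$ for the medium \eqref{cell-medium}, and
\[
\|\bz\|_{\cH(\cW)}\le C\|\bU\|_{reg},
\]
where $C$ depends only on the cell and on $k$.
\end{proposition}

\noindent{\bf Proof.} Use direct orthonormal coordinates $x=y+te$ with $y\in e^\perp$. By \eqref{spacelike},
\[
\{x_d>0\}=\{t<\phi(y)\}\quad\mbox{ and }\quad W=\{\psi(y)<t<\phi(y)\},
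\]
where $\phi$ is affine and $\psi$ is the maximum of finitely many affine functions. On a facet other than the base, $1-c^2|\nabla\psi|^2=A^H\nu\cdot\nu/(e\cdot\nu)^2>0$. Set
\[
Y=\{\psi<\phi\},\qquad \Theta(y,\tau)=y+(\tau+\psi(y))e .
\]
Then $\Theta^{-1}(W)=\{y\in Y,\ 0<\tau<\phi(y)-\psi(y)\}$, and $\Theta^*(A^H,1)=(M,1)$, where $M$ is as in Lemma~\ref{lem-Cauchy} with $b=c^2\nabla\psi$ and $m=1-c^2|\nabla\psi|^2$.

The field $\Theta^*\bU$ is regular. Its trace on $Y\times\{0\}$ is therefore piecewise $C^1$, with matching traces on the interfaces inside $Y$. It belongs to the space required in Lemma~\ref{lem-Cauchy}, with norm at most $C\|\bU\|_{reg}$. Let $\bv$ be the solution given by that lemma, with $L=\max(\phi-\psi)$. Define
\[
\bz=(\Theta^{-1})^*\bv-\bU \mbox{ in } W,\qquad \bz=0 \mbox{ in } \{x_d>0\}\setminus W .
\]
Since $\bv-\Theta^*\bU$ has zero trace on $Y\times\{0\}$, the field $\bz$ is of class $\cH$ in the open set $\{y\in Y,\ t<\phi(y)\}$. This set contains $\overline W\cap\{x_d>0\}$. Hence $\bz\in\cH(\{x_d>0\})$.

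Extend $\bz$ by $R^*\bz$ to $\{x_d<0\}$. As $R$ is the identity on $\{x_d=0\}$, the two traces agree, and $\bz\in\cH(\mR^d)$. The field $\bU+\bz$ is a solution in $W$ and is invariant under $R^*$. By \eqref{pullback} and \eqref{cell-medium}, it is a solution in $\cW$.

Finally, for $\eps>0$, restrict $\bz(\cdot-\eps e)$ to $\{x_d>0\}$ and extend it by reflection in the same way. The resulting fields have compact support in $\cW$ and converge to $\bz$ in $\cH(\mR^d)$ as $\eps\to0$. Thus $\bz\in\cH_0(\cW)$. \proofend

\section{Cloaking using HMMs}\label{sect-cloak}

We now give conditions under which an assembly of cells is a cloak. We then treat the scalar and the electromagnetic problems in turn.

\subsection{Cloaking schemes}

\begin{definition}\label{def-scheme}
Let $K\subset\subset\Omega$ be open sets, each the interior of a finite union of $d$-simplices. A \emph{cloaking scheme} in $D=\Omega\setminus\bar K$ consists of
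\begin{itemize}
\item finitely many disjoint open sets $C_j=\Psi_j(\cW_j)\subset D$, where $\cW_j$ is a cell and $\Psi_j$ is an orientation preserving, piecewise affine embedding of $\overline\cW_j$,
\item piecewise affine maps $\chi:\bar\Omega\to[0,1]$ and $\Phi:\supp\chi\to\bar\Omega$,
\end{itemize}
such that
\begin{itemize}
\item[(S1)] $\chi=0$ in $K$, while $\chi=1$ and $\Phi(x)=x$ on $\partial\Omega$;
\item[(S2)] $\chi=1$ and $\det D\Phi>0$ a.e. in $D\setminus\bigcup_jC_j$;
\item[(S3)] for each $j$, the maps $\chi\circ\Psi_j$ and $\Phi\circ\Psi_j$ are even in $x_d$.
\end{itemize}
The associated cloak $(A^c,\Sigma^c)$ is $\Phi^*(I,1)$ in $D\setminus\bigcup_jC_j$. In $C_j$, it is the pull-back of the medium \eqref{cell-medium} by $\Psi_j^{-1}$.
\end{definition}

By \eqref{pullback}, this cloak is constant on each of finitely many simplices. The matrix $A^c$ is symmetric, hyperbolic in the sets $C_j$ and positive definite elsewhere, and $\Sigma^c\ne0$.

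The device \eqref{layer}--\eqref{shell} comes from a scheme. The hyperplanes $\{x_i=0\}$, $i<d$, cut $Q\setminus\bar K$ into $2^{d-1}$ pieces, and we check that these are cells. By symmetry it suffices to consider
\[
W=\big\{x_1,\dots,x_d>0,\ \ |x|_1>r_1,\ \ |x'|_1+x_d/r_2<1\big\}.
\]
The scalar product of $(s,\dots,s,-1)$ with the outward normal of the base is $1$. Up to positive factors, it is $-s$ on the facets $\{x_i=0\}$, $i<d$, it is $1-(d-1)s$ on the inner facet, and it is $(d-1)s-1/r_2$ on the outer facet. Hence \eqref{spacelike} holds for small $c$. Conditions (S1)--(S3) hold with $\Psi_j$ the identity and
\[
\chi(x)=\min\Big\{1,\frac{(|x|_1-r_1)_+}{r_2-r_1}\Big\},\qquad
\Phi(x)=\left\{\begin{array}{cl}F(x) & \mbox{ in } \bar\Omega\setminus\bar Q,\\[2pt] (x',0) & \mbox{ in } \bar Q\setminus K.\end{array}\right.
\]

In the rest of this section, $(A^c,\Sigma^c)$ is the cloak associated with an arbitrary scheme. The next result says that every free wave can pass through it without entering $K$.

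\begin{proposition}\label{pro-extension}
Let $U$ be an open neighborhood of $\bar\Omega$, and let $\bh\in\cH(U)$ be a solution for the medium $(I,1)$. There exists $\bh_0\in\cH(U)$ such that $\bh_0=\bh$ in $U\setminus\Omega$, $\bh_0=0$ in $K$, $\bh_0$ is a solution for $(A^c,\Sigma^c)$ in $D$, and
\begin{equation}\label{extension-bound}
\|\bh_0\|_{\cH(\Omega)}\le C\|\bh\|_{C^1(\bar\Omega)} .
\end{equation}
In particular, $\bh_0$ is a solution in all of $U$ in the presence of the cloak, whatever the medium in $K$. The constant $C$ depends only on the scheme and on $k$.
\end{proposition}

\noindent{\bf Proof.} The field $\bh$ is smooth. Set $\bU=\chi\,\Phi^*\bh$ in $\supp\chi$, $\bU=0$ in the rest of $\Omega$, and $\bU=\bh$ in $U\setminus\Omega$. This field is regular in $\bar\Omega$. By (S1), it vanishes in $K$ and has the same trace as $\bh$ on $\partial\Omega$, so that $\bU\in\cH(U)$. By (S2), it satisfies the equations a.e. in $D\setminus\bigcup_jC_j$. By (S3), the regular field
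\[
\Psi_j^*\bU=(\chi\circ\Psi_j)\,(\Phi\circ\Psi_j)^*\bh
\]
is invariant under $R^*$. Let $\bz_j\in\cH_0(\cW_j)$ be the corrector given for it by Proposition~\ref{pro-cell}. Then $(\Psi_j^{-1})^*\bz_j\in\cH_0(C_j)$, and we extend this field by zero. The field
\[
\bh_0=\bU+\sum_j(\Psi_j^{-1})^*\bz_j
\]
has all the required properties. \proofend

\subsection{The scalar case}

We prove a stronger form of assertions i) and ii) of Theorem~\ref{thm-main}, which allows for an imperfect cloak and for a source in the cavity. Set
\[
\|u\|_D^2=\int_D|\nabla u|^2+k^2|u|^2 .
\]
Let $0\le\delta\le\eta$. Let $(A,\Sigma)$ be a measurable pair that equals $(I,1)$ outside $\Omega$, is an object in $K$, and satisfies
\begin{equation}\label{imperfect}
\Im A\le-\delta I,\quad \Im\Sigma\ge\delta,\quad |A-A^c|\le\eta,\quad |\Sigma-\Sigma^c|\le\eta\qquad\mbox{ in } D,
\end{equation}
where $|\cdot|$ is the operator norm. Given an incident field $\hat u$ and $g\in L^2(\mR^d)$ vanishing outside $K$, consider
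\begin{equation}\label{problem-general}
\dive(A\nabla u)+k^2\Sigma u=f+g \mbox{ in } \mR^d,\qquad u-\hat u \mbox{ is outgoing}.
\end{equation}

\begin{proposition}\label{pro-scalar}
Problem \eqref{problem-general} has a solution if $\delta>0$ and $g=0$. In all cases, every solution $u\in H^1_{loc}(\mR^d)$ satisfies
\begin{equation}\label{est-out}
\sup_Z|u-\hat u|\le C_Z\,\eta\,\|u\|_D
\end{equation}
for every compact set $Z\subset\mR^d\setminus\bar\Omega$. If $\delta>0$, it also satisfies
\begin{equation}\label{est-in}
\|u\|_D\le C\,\frac\eta\delta\,\|\hat u\|_{C^2(\bar\Omega)}+\Big(\frac P\delta\Big)^{1/2},\qquad\mbox{ where } P=\Big|\int_Kg\bar u\Big| .
\end{equation}
Here $C$ depends only on the scheme and on $k$, and $C_Z$ depends in addition on $Z$.
\end{proposition}

\noindent{\bf Proof.} Apply Proposition~\ref{pro-extension} to $(\hat u,\nabla\hat u)$. We obtain a solution $u_0$ of \eqref{problem} with $\delta=0$ such that
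\begin{equation}\label{u0}
u_0=0 \mbox{ in } K,\qquad u_0=\hat u \mbox{ outside } \Omega,\qquad \|u_0\|_D\le C\|\hat u\|_{C^2(\bar\Omega)} .
\end{equation}
Fix a ball $B_\rho\supset\bar\Omega$. Let $\Lambda$ be the exterior Dirichlet-to-Neumann map on $\partial B_\rho$, defined with outgoing extensions, or with bounded ones if $k=0$ and $d=2$. Recall that $\Re\langle\Lambda\varphi,\varphi\rangle\le0\le\Im\langle\Lambda\varphi,\varphi\rangle$; see \cite{CM} for $k>0$. On $H^1(B_\rho)$ define
\begin{align*}
\cB(w,\varphi)&=\int_{B_\rho}\big(A\nabla w\cdot\nabla\bar\varphi-k^2\Sigma w\bar\varphi\big)-\langle\Lambda w,\varphi\rangle,\\
\ell(\varphi)&=-\int_D\big((A-A^c)\nabla u_0\cdot\nabla\bar\varphi-k^2(\Sigma-\Sigma^c)u_0\bar\varphi\big).
\end{align*}
For $w=u-u_0$, problem \eqref{problem-general} becomes
\begin{equation}\label{weak}
\cB(w,\varphi)=\ell(\varphi)-\int_Kg\bar\varphi\quad\mbox{ for all } \varphi\in H^1(B_\rho).
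\end{equation}
(If $k=0$ and $d=2$, one subtracts from a solution of \eqref{weak} its limit at infinity.) By \eqref{object} and \eqref{imperfect},
\begin{equation}\label{signs}
-\Im\cB(\varphi,\varphi)\ge\delta\|\varphi\|_D^2\quad\mbox{ and }\quad|\ell(\varphi)|\le\eta\|u_0\|_D\|\varphi\|_D .
\end{equation}

Assume $\delta>0$. For $t$ large, $\Re A-t\,\Im A$ is uniformly positive in $B_\rho$. The form $(1+it)\cB$ then satisfies a G\aa rding inequality, and the Fredholm alternative applies to \eqref{weak}. If $\cB(\cdot,\varphi)=0$, then $\|\varphi\|_D=0$ by \eqref{signs}, and hence $\ell(\varphi)=0$. This proves existence for $g=0$. For any $g$ and any solution, taking $\varphi=w$ in \eqref{weak} gives
\[
\delta\|w\|_D^2\le\eta\|u_0\|_D\|w\|_D+P .
\]
Together with \eqref{u0}, this yields \eqref{est-in}.

It remains to prove \eqref{est-out}, for any $\delta\ge0$. Let $\cG$ be the fundamental solution of $-\Delta-k^2$, outgoing if $k>0$, and let $z\in Z$. Apply Proposition~\ref{pro-extension} to $\cG(\cdot-z)$ and its gradient. We obtain a function $\cG_z$ that vanishes in $K$, equals $\cG(\cdot-z)$ outside $\Omega$, solves the lossless equation away from $z$, and satisfies $\|\cG_z\|_D\le C_Z$. We now use Green's formula for $w$ and $\cG_z$ in a large ball. The cavity does not contribute, because $\cG_z=0$ there. The terms containing $A^c$ and $\Sigma^c$ cancel, because $A^c$ is symmetric. The boundary term tends to $0$ as the radius tends to infinity; for $k=0$ and $d=2$, this follows from $w=O(|x|^{-1})$ and $\nabla w=O(|x|^{-2})$. What remains is
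\begin{equation}\label{reciprocity}
u(z)-\hat u(z)=-\int_D\big((A-A^c)\nabla u\cdot\nabla\cG_z-k^2(\Sigma-\Sigma^c)u\,\cG_z\big),
\end{equation}
and \eqref{est-out} follows. \proofend

\medskip
\noindent{\bf Proof of Theorem~\ref{thm-main}.} A scheme with $K_0\subset K$ and $\Omega\subset\subset\cO$ is constructed in Proposition~\ref{pro-shape} below, and we have seen that \eqref{layer}--\eqref{shell} comes from a scheme. For any scheme, i) follows from \eqref{u0} and from \eqref{est-out} with $\eta=0$. Assertion ii) is Proposition~\ref{pro-scalar} with $\eta=\delta$ and $g=0$. \proofend

\begin{remark}
Identity \eqref{reciprocity} does not use the equation in $K$. The lossless cloak therefore hides active and nonlinear contents as well. For $\eta=\delta$ and $\hat u=0$, the field outside is $O\big((\delta P)^{1/2}\big)$. Thus a source in the cavity radiates at most a fraction $C\delta$ of $P$, whatever the object around it.
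\end{remark}

\begin{remark}
The lossless solution is not unique inside $\Omega$, since $\chi$ can be chosen in many ways. We do not claim that $u_\delta$ converges in $\Omega$ to the particular solution $u_0$.
\end{remark}

\subsection{The electromagnetic case}

Let $d=3$ and $k>0$. An object is now a pair $(\eps_o,\mu_o)$ of bounded measurable matrices in $K$, with uniformly positive real parts and nonnegative imaginary parts. The medium is
\[
\eps_\delta,\mu_\delta=\left\{\begin{array}{cl}
I,\ I & \mbox{ in } \mR^3\setminus\Omega,\\[4pt]
A^c+i\delta I,\ A^c+i\delta I & \mbox{ in } D,\\[4pt]
\eps_o,\ \mu_o & \mbox{ in } K.
\end{array}\right.
\]
An incident field is a pair $\hat\bu=(\hat E,\hat H)\in H_{loc}(\curl,\mR^3)^2$ such that $\curl\hat E=ik\hat H$ and $j:=\curl\hat H+ik\hat E$ vanishes near $\bar\Omega$. The total field $\bu_\delta=(E_\delta,H_\delta)\in H_{loc}(\curl,\mR^3)^2$ solves
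\begin{equation}\label{problem-Maxwell}
\left\{\begin{array}{c}
\curl E_\delta=ik\mu_\delta H_\delta,\quad \curl H_\delta=-ik\eps_\delta E_\delta+j\quad\mbox{ in } \mR^3,\\[4pt]
\bu_\delta-\hat\bu \mbox{ satisfies the Silver--M\"uller condition}.
\end{array}\right.
\end{equation}

\begin{theorem}\label{thm-Maxwell}
Let $A^c$ be associated with a cloaking scheme in $\mR^3$; for instance, let it be the matrix of Theorem~\ref{thm-main} or of \eqref{layer}--\eqref{shell}. For every $k>0$, every object, and every incident field:

i) If $\delta=0$, then \eqref{problem-Maxwell} has a solution that vanishes in $K$, and every solution equals $\hat\bu$ in $\mR^3\setminus\bar\Omega$.

ii) If $0<\delta<1$, then \eqref{problem-Maxwell} has a solution. Every solution satisfies, for every compact set $Z\subset\mR^3\setminus\bar\Omega$,
\[
\|\bu_\delta\|_{L^2(D)}\le C\|\hat\bu\|_{C^1(\bar\Omega)}\quad\mbox{ and }\quad\sup_Z|\bu_\delta-\hat\bu|\le C_Z\,\delta\,\|\hat\bu\|_{C^1(\bar\Omega)} .
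\]
The constants $C$ and $C_Z$ are independent of $\delta$, of $\hat\bu$, and of the object.
\end{theorem}

\noindent{\bf Proof.} Proposition~\ref{pro-extension} gives a solution $\bu_0$ for $\delta=0$ that vanishes in $K$, equals $\hat\bu$ outside $\Omega$, and satisfies $\|\bu_0\|_{L^2(D)}\le C\|\hat\bu\|_{C^1(\bar\Omega)}$.

For $\bq=(q_1,q_2)\in L^2(\Omega)^6$, let $\cV\bq=(E,H)$ be the outgoing solution of
\[
\curl E=ik(H+q_2),\qquad\curl H=-ik(E+q_1).
\]
Explicitly,
\[
E=(k^2+\nabla\dive)\cG*q_1+ik\curl\cG*q_2,\qquad H=(k^2+\nabla\dive)\cG*q_2-ik\curl\cG*q_1 .
\]
We have $\dive\Re(E\times\bar H)=k\,\Im(E\cdot\bar q_1+H\cdot\bar q_2)$, and the flux of an outgoing field through a large sphere is nonnegative. Hence, in $L^2(\Omega)^6$,
\begin{equation}\label{Poynting}
\Im\langle\cV\bq,\bq\rangle\ge0 .
\end{equation}
Set $\bfm=\operatorname{diag}(\eps_\delta,\mu_\delta)$ and $\bp=i\delta\bu_0\,1_D$. For $\bw=\bu_\delta-\bu_0$, problem \eqref{problem-Maxwell} is equivalent to
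\begin{equation}\label{LS}
\bw=\cV\big((\bfm-I)\bw+\bp\big).
\end{equation}

Assume $\delta>0$. We first show that $I-\cV(\bfm-I)$ is Fredholm of index $0$ in $L^2(\Omega)^6$, by an argument familiar for volume integral equations (compare \cite{CDS}). Let $\Pi$ be the orthogonal projection of $L^2(\mR^3)^6$ onto pairs of gradients. By the formula for $\cV$, the operator $\cV+\Pi$ is compact in $L^2(\Omega)^6$. For $t$ large, $\Re\bfm+t\,\Im\bfm$ is uniformly positive, so $\Pi\bfm\Pi$ is invertible on the range of $\Pi$ by the Lax--Milgram theorem. Consequently $I+\Pi(\bfm-I)=(I-\Pi)+\Pi\bfm$ is invertible in $L^2(\mR^3)^6$. Since $\bfm-I$ vanishes outside $\Omega$, its compression to $L^2(\Omega)^6$ is invertible too. The claim follows.

Let $\bq$ be in the kernel of the adjoint, and set $\bz=\cV^*\bq$, so that $\bq=(\bfm^*-I)\bz$. By \eqref{Poynting},
\[
0\le\Im\langle\bq,\bz\rangle=-\langle(\Im\bfm)\bz,\bz\rangle\le-\delta\|\bz\|^2_{L^2(D)} .
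\]
Thus $\langle\cV\bp,\bq\rangle=\langle\bp,\bz\rangle=0$, and \eqref{LS} is solvable. For any solution, \eqref{Poynting} applied to $(\bfm-I)\bw+\bp$ gives
\[
\delta\|\bw\|^2_{L^2(D)}\le|\langle\bw,\bp\rangle|\le\delta\|\bu_0\|_{L^2(D)}\|\bw\|_{L^2(D)} .
\]
This proves the first estimate of ii).

Now let $\delta\ge0$, $z\in Z$, and let $\xi\in\mR^3$ be a unit vector. Consider the free outgoing field whose current is $\xi$ times the Dirac mass at $z$. Let $(E',H')$ be the field obtained from it by Proposition~\ref{pro-extension}. It vanishes in $K$, and its norm in $L^2(D)$ is at most $C_Z$. Write $\bw=(w_1,w_2)$ and integrate $\dive(w_1\times H'-E'\times w_2)$ over a large ball. The symmetry of $A^c$ and the radiation condition give
\[
\xi\cdot(E_\delta-\hat E)(z)=-k\delta\int_D\big(H_\delta\cdot H'-E_\delta\cdot E'\big).
\]
Hence $\sup_Z|E_\delta-\hat E|\le C_Z\delta\|\bu_\delta\|_{L^2(D)}$. Outside $\bar\Omega$, the field $E_\delta-\hat E$ solves the Helmholtz equation and its curl is $ik(H_\delta-\hat H)$. Interior estimates then give the same bound for $H_\delta-\hat H$. This completes the proof of i) and ii). \proofend

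\section{Optimality of the rate and necessity of HMMs}\label{sect-optimal}

In this section $K\subset\subset\Omega$ are nonempty bounded open sets with boundaries of measure zero. The pair $(A^c,\Sigma^c)$ is \emph{any} bounded real pair in $D$ with $A^c$ symmetric.

We say that the cloak is \emph{piecewise definite} if there are nonempty connected open sets $U_0,\dots,U_n$, with $U_0\subset K$ and $U_n$ the unbounded component of $\mR^d\setminus\bar\Omega$, such that for $1\le j\le n$:
\begin{itemize}
\item in $U_j$, the matrix $A_0$ of \eqref{medium} equals $A_j$ or $-A_j$, where $A_j$ is real, symmetric, Lipschitz, and uniformly elliptic in $\mR^d$;
\item some ball meets both $U_{j-1}$ and $U_j$ and is covered by them up to a null set.
\end{itemize}
This describes piecewise smooth assemblies of standard media and NIMs. It holds in particular if $A^c$ is constant and definite on each simplex of a triangulation of $\bar D$, as one sees by following a generic half-line issued from $K$.

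\begin{theorem}\label{thm-optimal}
Let $k>0$, let $\hat u$ be a plane wave, and let $\bar\Omega\subset B_\rho$. For $0\le\delta<1$ and a solution $u_\delta$ of \eqref{problem}, set
\[
V_\delta=\sup_{\rho\le|x|\le\rho+2}|u_\delta-\hat u| .
\]

i) There is $c_0>0$, independent of $\delta$ and of the object, such that $V_\delta\ge c_0\delta$.

ii) Assume that the cloak is piecewise definite and that the object is $(a,\sigma)=((1-i)I,1+i)$. Then $V_0>0$ for every lossless solution, and $V_\delta/\delta\to+\infty$ as $\delta\to0$.
\end{theorem}

\noindent{\bf Proof.} Multiply \eqref{problem} by $\bar u_\delta$, integrate over $B_{\rho+1}$, and take the imaginary part. On $\partial B_{\rho+1}$, the flux of $\hat u$ is zero and that of $u_\delta-\hat u$ is nonnegative. The cross terms are at most $CV_\delta$ by interior estimates. Therefore
\begin{equation}\label{optical}
\delta\|u_\delta\|_D^2+\int_K\big(-(\Im a)\nabla u_\delta\cdot\nabla\bar u_\delta+k^2(\Im\sigma)|u_\delta|^2\big)\le CV_\delta .
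\end{equation}
Fix $\theta\in C_c^\infty(\Omega)$ equal to $1$ near $\bar K$, and set $v=(1-\theta)u_\delta$. Then $v-\hat u$ is outgoing, and
\[
(\Delta+k^2)(v-\hat u)=\dive\big((I-A_\delta)\nabla v-u_\delta A_\delta\nabla\theta\big)+k^2(1-\Sigma_\delta)v-A_\delta\nabla u_\delta\cdot\nabla\theta .
\]
The right-hand side is supported in $\bar D$, and its norm in $H^{-1}$ is at most $C\|u_\delta\|_D$. Hence
\begin{equation}\label{cutoff}
\|(1-\theta)u_\delta-\hat u\|_{H^1(B_r)}\le C_r\|u_\delta\|_D\quad\mbox{ for all } r>0 .
\end{equation}
Restricting to $K$, we find $\|\hat u\|_{L^2(K)}\le C\|u_\delta\|_D$. With \eqref{optical}, this proves i).

We prove ii) by contradiction. Suppose that $V_\delta\le C\delta$ along a sequence $\delta\to0_+$. By \eqref{optical}, $\|u_\delta\|_D$ is bounded and $u_\delta\to0$ in $H^1(K)$. By \eqref{cutoff}, a subsequence converges weakly in $H^1_{loc}(\mR^d)$. The limit $u$ solves the lossless equation and satisfies
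\begin{equation}\label{contradiction}
u=0 \mbox{ in } K,\qquad u=\hat u \mbox{ in } B_{\rho+2}\setminus B_\rho .
\end{equation}
If instead $V_0=0$ for a lossless solution, then \eqref{optical} shows that this solution satisfies \eqref{contradiction}.

Assume that $u=0$ in $U_{j-1}$, and let $B$ be the ball joining $U_{j-1}$ to $U_j$. In the connected open set $B\cup U_j$ we have $A_0\nabla u=\pm A_j\nabla u$ a.e., with a fixed sign. There $u$ solves an elliptic equation with Lipschitz principal coefficients and a bounded potential, and it vanishes on an open subset. By unique continuation \cite[Section 17.2]{HormanderIII}, $u=0$ in $U_j$. By induction $u=0$ in $U_n$, which contradicts \eqref{contradiction}. \proofend

\section{Constructing cloaks of arbitrary shape}\label{sect-construct}

It remains to fit a scheme around a given compact set. We use the following standard facts of piecewise linear (PL) topology, see \cite[Chapters 2 and 3]{RS}. Regular neighborhoods of polyhedra in $\mR^d$ are PL manifolds. The boundary of a PL manifold has a PL collar. A plane polygon is a PL disc. Two PL embeddings of a disc into the interior of a connected oriented surface that induce the same orientation are ambient isotopic (the disc theorem).

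\begin{proposition}\label{pro-shape}
Let $d=2,3$, let $K_0\subset\mR^d$ be compact with connected complement, and let $\cO$ be an open neighborhood of $K_0$. There exists a cloaking scheme with $K_0\subset K$ and $\Omega\subset\subset\cO$.
\end{proposition}

\noindent{\bf Proof.} We may assume that $\cO$ is bounded. As $\mR^d\setminus K_0$ is connected, $\mR^d\setminus\cO$ lies in a connected closed polyhedron disjoint from $K_0$. Removing a thin open regular neighborhood of this polyhedron from $\mR^d$ leaves a compact PL manifold $N\subset\cO$. It has connected complement and contains $K_0$ in its interior. By the Jordan--Brouwer theorem, each component of $N$ has connected boundary. A disjoint union of schemes is a scheme, so we may assume that $N$ is connected. We take for $\Omega$ the interior of $N$.

\medskip
Suppose first that $N$ is a PL ball, which is always the case for $d=2$. Let $G$ be an orientation preserving, piecewise affine homeomorphism from $\{|x|_1\le1\}$ onto $N$. Choose $r_1<1$ such that $G^{-1}(K_0)\subset\{|x|_1<r_1\}$, and let $(\Psi_j,\chi,\Phi)$ be the scheme of \eqref{layer}--\eqref{shell}. Then $(G\circ\Psi_j,\ \chi\circ G^{-1},\ G\circ\Phi\circ G^{-1})$ is a scheme with the required properties.

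\medskip
Now let $d=3$ and let $N$ be arbitrary. We cut $N$ into tetrahedra, store small copies of them near $\partial N$, and reconnect their faces by cells.

Triangulate $N$ by tetrahedra $T_i$. Let $L\subset N$ be a closed collar of $\partial N$ disjoint from $K_0$; it is connected. In the interior of $L$, place pairwise disjoint copies $T_i'$ of the $T_i$, obtained by translations and positive dilations. Let $\Phi$ be the corresponding map of $T_i'$ onto $T_i$, and the identity on $\partial N$. Set
\[
\Gamma=\partial N\cup\bigcup_i\partial T_i' .
\]
Each triangle $S$ of the triangulation is the image under $\Phi$ of exactly two triangles $S^\pm\subset\Gamma$, one for each of its sides. They lie in different components of $\Gamma$. For $y\in S$, denote by $y^\pm$ its preimage in $S^\pm$.

Choose a thin PL collar $\Gamma\times[0,1]$ of $\Gamma$ in the closure of $L\setminus\bigcup_iT_i'$. The closure $L'$ of what is left of $L$ is a connected PL $3$-manifold. On the collar, set
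\[
\Phi(y,\tau)=\Phi(y),\qquad\chi(y,\tau)=1-\tau .
\]
Set $\chi=1$ in the $T_i'$, and $\chi=0$ in the rest of $N$.

For each $S$, fix a small triangle $S_0$ in the interior of $S$, and consider
\[
P_S=\big(S\times\{1\le|t|\le2\}\big)\cup\big(S_0\times[-1,1]\big).
\]
Embed the two end prisms of $P_S$ in the collar by $(y,\pm t)\mapsto(y^\pm,2-t)$, for $1\le t\le2$. These two embeddings induce the same orientation. Indeed, identify $S\times\mR$ with a neighborhood of the interior of $S$ so that $t$ increases toward the side $+$. Then both embeddings preserve orientation, because the maps $T_i'\to T_i$ do.

Since $L'$ is connected and of dimension three, the pairs of discs $S_0^\pm\times\{1\}\subset\partial L'$ can be joined by pairwise disjoint polygonal arcs in $L'$. Thicken these arcs to disjoint tubes. By the agreement of the orientations and the disc theorem, the ends of each tube can be moved onto the two discs, with their prescribed parametrizations. We obtain a PL embedding of each $P_S$, whose middle part lies in $L'$ and meets $\partial L'$ only at its two ends. The interiors $C_S$ of the images are pairwise disjoint, and their closures cover the collar. In the coordinates of $P_S$,
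\[
\chi=(|t|-1)_+,\qquad\mbox{ and }\qquad\Phi=y \ \mbox{ for } |t|\ge1 .
\]
Both are even in $t$.

The half $P_S\cap\{t\ge0\}$ is a PL ball, and $S_0\times\{0\}$ is a disc in its boundary. Let $W$ be a regular tetrahedron with base in $\{x_3=0\}$; it satisfies \eqref{spacelike} with $e=(0,0,-1)$ and $c$ small. By the disc theorem and coning, there is a PL homeomorphism from $\overline W$ onto this half that sends the base onto $S_0\times\{0\}$. Extend it to $\overline\cW$ by reflection and compose it with the embedding of $P_S$. Composing with $R$ if necessary, we obtain an orientation preserving map $\Psi_S$ with $\Psi_S(\cW)=C_S$, for which (S3) holds.

Finally, let $K$ be the complement in $\Omega$ of the sets $T_i'$ and $\bar C_S$. It contains $K_0$ and is relatively compact in $\Omega$. Conditions (S1) and (S2) hold by construction. \proofend

\begin{remark}
The hyperbolic pieces in \eqref{shell} are flat laminates of two isotropic phases. The numbers $-c^2\pm c\sqrt{1+c^2}$ have arithmetic mean $-c^2$ and harmonic mean $1$. Layering these phases in equal proportions, orthogonally to $e$, thus gives the effective tensor $e\otimes e-c^2(I-e\otimes e)$; compare \cite[Section 4]{BN}. The opposite phases give the lower half of the shell. If each phase has a small loss $\delta$, the effective tensor satisfies the conditions on $A$ in \eqref{imperfect} with $\eta=O(\delta)$.
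\end{remark}

\begin{remark}
Although $(A^c,\Sigma^c)$ does not depend on $k$, real HMMs are dispersive, and we make no claim of broadband cloaking; see \cite{CMW} for limitations of passive cloaks. Suppose that the parameters equal $(A^c-i\delta I,\Sigma^c+i\delta)$ at one frequency and are Lipschitz in $k$, uniformly in $\delta$. The constants in Proposition~\ref{pro-scalar} are locally uniform in $k>0$, so \eqref{main-rate} then holds on a band of width proportional to $\delta$. Note also that the electromagnetic cloak requires a magnetic response. Whether a nonmagnetic perfect cloak can be made of finitely many homogeneous pieces at $k>0$ is left open here.
\end{remark}

\begin{thebibliography}{99}

\bibitem{APL} K. Astala, L. P\"aiv\"arinta, and M. Lassas, \emph{Calder\'on's inverse problem for anisotropic conductivity in the plane}, Comm. Partial Differential Equations \textbf{30} (2005), 207--224.

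\bibitem{BLZ} G. Bao, H. Liu, and J. Zou, \emph{Nearly cloaking the full Maxwell equations: cloaking active contents with general conducting layers}, J. Math. Pures Appl. \textbf{101} (2014), 716--733.

\bibitem{BN} E. Bonnetier and H.-M. Nguyen, \emph{Superlensing using hyperbolic metamaterials: the scalar case}, J. \'Ec. polytech. Math. \textbf{4} (2017), 973--1003; section numbers refer to arXiv:1606.05516.

\bibitem{CMW} M. Cassier, G. W. Milton, and A. Welters, \emph{Broadband quasistatic passive cloaking: bounds and limitations in the near-field regime}, arXiv:2601.02169.

\bibitem{CM} S. N. Chandler-Wilde and P. Monk, \emph{Wave-number-explicit bounds in time-harmonic scattering}, SIAM J. Math. Anal. \textbf{39} (2008), 1428--1455.

\bibitem{CDS} M. Costabel, E. Darrigrand, and H. Sakly, \emph{The essential spectrum of the volume integral operator in electromagnetic scattering by a homogeneous body}, C. R. Math. Acad. Sci. Paris \textbf{350} (2012), 193--197.

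\bibitem{GKLU} A. Greenleaf, Y. Kurylev, M. Lassas, and G. Uhlmann, \emph{Full-wave invisibility of active devices at all frequencies}, Comm. Math. Phys. \textbf{275} (2007), 749--789.

\bibitem{GLU} A. Greenleaf, M. Lassas, and G. Uhlmann, \emph{On nonuniqueness for Calder\'on's inverse problem}, Math. Res. Lett. \textbf{10} (2003), 685--693.

\bibitem{HormanderIII} L. H\"ormander, \emph{The analysis of linear partial differential operators III}, Springer, 1985.

\bibitem{Hormander90} L. H\"ormander, \emph{A remark on the characteristic Cauchy problem}, J. Funct. Anal. \textbf{93} (1990), 270--277.

\bibitem{KOVW} R. V. Kohn, D. Onofrei, M. S. Vogelius, and M. I. Weinstein, \emph{Cloaking via change of variables for the Helmholtz equation}, Comm. Pure Appl. Math. \textbf{63} (2010), 973--1016.

\bibitem{Lai} Y. Lai, H. Chen, Z.-Q. Zhang, and C. T. Chan, \emph{Complementary media invisibility cloak that cloaks objects at a distance outside the cloaking shell}, Phys. Rev. Lett. \textbf{102} (2009), 093901.

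\bibitem{LS} N. Landy and D. R. Smith, \emph{A full-parameter unidirectional metamaterial cloak for microwaves}, Nature Materials \textbf{12} (2013), 25--28.

\bibitem{Leonhardt} U. Leonhardt, \emph{Optical conformal mapping}, Science \textbf{312} (2006), 1777--1780.

\bibitem{MN} G. W. Milton and N.-A. P. Nicorovici, \emph{On the cloaking effects associated with anomalous localized resonance}, Proc. R. Soc. A \textbf{462} (2006), 3027--3059.

\bibitem{Ng-Reflect} H.-M. Nguyen, \emph{Asymptotic behavior of solutions to the Helmholtz equations with sign changing coefficients}, Trans. Amer. Math. Soc. \textbf{367} (2015), 6581--6595.

\bibitem{Ng-Cloaking} H.-M. Nguyen, \emph{Cloaking using complementary media in the quasistatic regime}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{33} (2016), 1509--1518.

\bibitem{Ng-Object} H.-M. Nguyen, \emph{Cloaking an arbitrary object via anomalous localized resonance: the cloak is independent of the object}, SIAM J. Math. Anal. \textbf{49} (2017), 3208--3232.

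\bibitem{OpenAI} OpenAI, \emph{Nonuniqueness for bounded measurable scalar conductivities in three dimensions}, preprint, September 2026, github.com/openai/math.

\bibitem{PSS} J. B. Pendry, D. Schurig, and D. R. Smith, \emph{Controlling electromagnetic fields}, Science \textbf{312} (2006), 1780--1782.

\bibitem{Poddubny} A. Poddubny, I. Iorsh, P. Belov, and Y. Kivshar, \emph{Hyperbolic metamaterials}, Nature Photonics \textbf{7} (2013), 948--957.

\bibitem{RS} C. P. Rourke and B. J. Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

\bibitem{SS} D. R. Smith and D. Schurig, \emph{Electromagnetic wave propagation in media with indefinite permittivity and permeability tensors}, Phys. Rev. Lett. \textbf{90} (2003), 077405.

\bibitem{SunHe} F. Sun and S. He, \emph{Extending the scanning angle of a phased array antenna by using a null-space medium}, Sci. Rep. \textbf{4} (2014), 6832.

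\bibitem{ZLPZ} Y. Zhang, Y. Luo, J. B. Pendry, and B. Zhang, \emph{Transformation-invariant metamaterials}, Phys. Rev. Lett. \textbf{123} (2019), 067701.

\end{thebibliography}

\end{document}
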